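\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[left=25mm,right=25mm,top=38mm,bottom=34mm]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LS}{\mathbf{LS}}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\sA}{\mathcal A}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Universal extensions in families]{On universal extensions in families without a section}
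\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a local system on a fibre of a smooth projective morphism embeds into an admissible variation of mixed Hodge structure on the total space as soon as its irreducible subquotients do. It follows that the homotopy sequence of relative Malcev completions is exact on the left, whether or not the morphism has a section. We also treat families of open varieties.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this note we extend a theorem of D'Addezio and Esnault from varieties to families of varieties. For a smooth connected complex variety $X$, let $\LS(X)$ be the category of $\Q$-local systems of finite rank, $\bM(X)$ the category of admissible graded-polarisable variations of mixed $\Q$-Hodge structure, and $\Psi:\bM(X)\to\LS(X)$ the forgetful functor. By \cite[Thm.~4.4]{DE22}, a local system embeds into some $\Psi(\sM)$ as soon as its irreducible subquotients occur in pure variations.

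\medskip

Suppose now that the local system is only given on a fibre of a morphism $f:X\to S$ of smooth connected varieties, while the variation is still required to exist on the whole of $X$. We say that $f$ is \emph{good} if $X$ is the complement of a relative simple normal crossings divisor, possibly empty, in a smooth projective $S$-scheme with connected fibres.

\begin{thm}[Theorem \ref{main:t}]\label{i-main:t}
Let $F$ be a fibre of a good morphism $f:X\to S$ and let $V\in\LS(F)$. Assume one of the following.
\begin{itemize}
\item[a)] $f$ is projective or, more generally, $V$ has finite local monodromies at infinity.
\item[b)] The Euler characteristic $\chi(F)$ is non-zero.
\item[c)] $f$ has an algebraic section.
\end{itemize}
Then the next three properties are equivalent.
\begin{itemize}
\item[1)] There is $\sM\in\bM(X)$ such that $V$ is a subquotient of $\Psi(\sM)|_F$.
\item[2)] Each irreducible subquotient of $V$ occurs in $\Psi(\sM)|_F$ for some pure $\sM\in\bM(X)$.
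\item[3)] There is $\sM\in\bM(X)$ such that $V$ embeds into $\Psi(\sM)|_F$.
\end{itemize}
\end{thm}

When $S$ is a point, c) holds and the statement is the theorem of D'Addezio and Esnault, which we use in the proof. Without any assumption the equivalence is false, already for $\mathbb A^2\setminus\{0\}\to\mathbb P^1$ (Remark \ref{sharp:r}). The main case is the one of a projective morphism.

\medskip

Write $\LS(F)^X$ for the category of local systems satisfying 2). Its Tannaka group is the Malcev completion of $\pi_1(F,x)$ relative to the monodromy of the pure variations on $X$. We obtain the following generalisation of \cite[Cor.~4.7]{DE22}.

\begin{cor}[Corollary \ref{seq:c}]\label{i-seq:c}
If the good morphism $f$ is projective, or satisfies b) or c), then for every $x\in F$ there is an exact sequence
$$1\to\pi_1(\LS(F)^X,x)\to\pi_1(\bM(X),x)\to\pi_1(\bM(S),f(x))\to1.$$
\end{cor}

Behind these results there is a topological statement, in which the local systems need not be related to Hodge theory.

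\begin{thm}[Theorem \ref{fibr:t}]\label{i-fibr:t}
Let $X\to S$ be a fibre bundle of connected manifolds whose fibre $F$ is a compact connected K\"ahler manifold. Suppose that the K\"ahler class extends to $X$. A complex local system on $F$ embeds into the restriction of a local system on $X$ if and only if its irreducible subquotients do.
\end{thm}

Let us compare with earlier work. Over a point, Hain \cite{Hai98} constructed mixed Hodge structures on relative Malcev completions, and Jacobsen \cite{Jac22} gave a second proof and a motivic version of \cite[Thm.~4.4]{DE22}. For families \emph{with a section}, the left exactness of the unipotent homotopy sequence is due to Wildeshaus \cite[Ch.~I]{Wil97} and Lazda \cite{Laz15}; see also \cite{Jac22}. Case c) uses no idea beyond these works and \cite{DE22}. Corollary \ref{unip:c} removes the section for smooth projective families over $\C$.

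For such families, Xu \cite{Xu25} proved the exactness of the Hodge theoretic sequence in the middle and on the right, for variations with a lattice. He also showed that a pure variation on a special fibre need not come from $X$. By Theorem \ref{i-main:t}, this is the only obstruction to left exactness (Remark \ref{xu:r}). For the discrete groups, the injectivity of $\pi_1(F)\to\pi_1(X)$ is known from symplectic topology \cite{LMP99,McD00}. It does not imply our results, since algebraic completion is not left exact.

We do not determine which \emph{irreducible} local systems on $F$ come from $X$. That problem contains the injectivity of the map of \'etale fundamental groups, which we cannot decide for a general smooth projective morphism. It is studied, under additional hypotheses, by Esnault and Kerz \cite{EK24}.

\medskip

The proof goes as follows. We have to show that the kernel $Z$ of the first map of the homotopy sequence is trivial. Universal extensions can be formed in a family once there is a section, so we form them on $X\times_SX\to X$. This shows that $Z$ is central and acts on the cohomology of local systems on $F$ unipotently, with a \emph{uniform} exponent (Section \ref{univ:s}). On a compact K\"ahler manifold we prove that such a central element is detected by $H_1(F,\C)$ (Theorem \ref{centre:t}), and the degeneration of the Leray spectral sequence finishes the argument.

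Formality reduces Theorem \ref{centre:t} to a non-vanishing theorem for linear complexes over the enveloping algebra of a nilpotent Lie algebra (Theorem \ref{linear:t}). This is the main new ingredient. We prove it by an induction in which the K\"ahler identities are used to remove one $1$-form at a time.

\section{Notation}

\subsection{}
Varieties are defined over $\C$ and carry the classical topology. For a connected manifold $X$, we write $\LS(X)$ and $\LS_\C(X)$ for the categories of rational and of complex local systems of finite rank, which we identify with their monodromy representations. A \emph{constituent} is an irreducible subquotient. A strictly full subcategory $\bT$ is \emph{saturated} if it contains the unit and is stable under tensor products, duals, subquotients and extensions. The group $\pi_1(X,x)$ has Zariski dense image in the Tannaka group $\pi_1(\bT,x)$.

\subsection{}
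By a \emph{fibration} we mean a fibre bundle $f:X\to S$ of connected manifolds whose fibres are connected and have the homotopy type of a finite complex. We fix a fibre $F$ and a point $x\in F$, and we put $\Gamma:=\pi_1(F,x)$. There is a constant $c$ such that every local system $V$ on $F$ satisfies
\begin{equation}\label{bound:e}
\dim H^*(F,V)\le c\rk V .
\end{equation}
A saturated $\bT\subseteq\LS_\C(X)$ is \emph{$f$-stable} if it is preserved by all the functors $f^*R^if_*$.

\subsection{}\label{Z:n}
For a saturated $\bT\subseteq\LS_\C(X)$, let $\bT_F\subseteq\LS_\C(F)$ be the saturated category of local systems whose constituents occur in restrictions of objects of $\bT$. We set
$$P:=\pi_1(\bT_F,x),\qquad Z:=\ker\big(P\to\pi_1(\bT,x)\big).$$
By \cite[Prop.~2.21]{DM82}, the objects of $\bT_F$ on which $Z$ acts trivially are the subquotients of restrictions of objects of $\bT$. The image of $\Gamma$ is normal in $\pi_1(X,x)$, so restriction to $F$ preserves semi-simplicity by Clifford's theorem. By \cite[Prop.~A.3, Lem.~A.4]{DE22}, it follows that a subquotient of a restriction embeds into a restriction. Thus \emph{$Z$ is trivial if and only if every object of $\bT_F$ embeds into the restriction of an object of $\bT$}.

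In any case $Z$ acts trivially on the semi-simple objects of $\bT_F$, hence unipotently on all of them. A central element of $P(\C)$ is an automorphism of each $V\in\bT_F$, and so it acts on $H^*(F,V)$.

\section{Universal extensions in families}\label{univ:s}

Throughout this section $f:X\to S$ is a fibration and $\bT\subseteq\LS_\C(X)$ is saturated and $f$-stable. We begin with a pointed variant of \cite[Prop.~3.4]{DE22}.

\begin{prop}\label{section:p}
If $f$ has a section $\sigma$ such that $f^*\sigma^*$ preserves $\bT$, then every $V\in\bT_F$ embeds into the restriction of an object of $\bT$.
\end{prop}

\begin{proof}
We take $x$ on the section, so that $\pi_1(X,x)=\Gamma\rtimes\pi_1(S,f(x))$. Let $M,N\in\bT$ and let $H:=N^\vee\otimes M$. The space of cocycles $C:=Z^1(\Gamma,H)$ is a finite-dimensional representation of $\pi_1(S,f(x))$. It sits in an exact sequence
$$\sigma^*H\to C\to R^1f_*H\to0,$$
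so $f^*C\in\bT$. On $\mathcal E:=M\oplus(C\otimes N)$ we let $\pi_1(S,f(x))$ act diagonally and $\gamma\in\Gamma$ act by
$$\gamma(m,u\otimes n):=\big(\gamma m+u(\gamma)(\gamma n),\ u\otimes\gamma n\big).$$
These actions are compatible. They make $\mathcal E$ an extension of $f^*C\otimes N$ by $M$, hence an object of $\bT$. The extension of $N|_F$ by $M|_F$ defined by a cocycle $u$ embeds into $(\mathcal E\oplus N)|_F$ through $(m,n)\mapsto((m,u\otimes n),n)$.

We now use induction on the length of $V$. Write $0\to V'\to V\to L\to0$ with $L$ irreducible. We have $V'\subseteq M|_F$ for some $M\in\bT$, and $L\oplus L'=N|_F$ for some irreducible $N\in\bT$ by Clifford's theorem. The push-out of $V\oplus L'$ along $V'\subseteq M|_F$ contains $V$ and is an extension of $N|_F$ by $M|_F$.
\end{proof}

\begin{lem}\label{scalars:l}
Let $X$ be a smooth connected variety and let $\mathbf S\subseteq\LS(X)$ be saturated. A complex local system whose constituents occur in complexifications of objects of $\mathbf S$ embeds into the complexification of an object of $\mathbf S$.
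\end{lem}

\begin{proof}
Repeat the previous induction over a point, with $M,N\in\mathbf S$. The formation of $C$ and of $\mathcal E$ commutes with extension of scalars.
\end{proof}

When there is no section, the diagonal is a partial substitute.

\begin{prop}\label{diag:p}
The group $Z$ is central in $P$. Moreover, $(g-1)^{i+1}$ annihilates $H^i(F,V)$ for all $g\in Z(\C)$, $V\in\bT_F$ and $i\ge0$.
\end{prop}

\begin{proof}
Let $p_1,p_2:X\times_SX\to X$ be the projections and $\delta$ the diagonal. Let $\bT'$ be the saturated category generated by the objects $p_1^*W_1\otimes p_2^*W_2$ with $W_1,W_2\in\bT$ irreducible. These objects are semi-simple by Chevalley's theorem, so each irreducible object of $\bT'$ is a direct summand of one of them. We have
$$R^ip_{1*}(p_1^*W_1\otimes p_2^*W_2)=W_1\otimes f^*R^if_*W_2,\qquad \delta^*(p_1^*W_1\otimes p_2^*W_2)=W_1\otimes W_2.$$
By d\'evissage, $R^ip_{1*}$ and $\delta^*$ send $\bT'$ to $\bT$. Hence Proposition \ref{section:p} applies to $p_1$, $\delta$ and $\bT'$. It shows that each $V\in\bT_F$ embeds into $M_F:=M|_{\{x\}\times F}$ for some $M\in\bT'$.

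The restriction of $M$ to $F\times F$ gives two commuting actions $\rho_1,\rho_2$ of $P$ on the stalk at $(x,x)$, where $\rho_2$ is the representation $M_F$. The product $\rho_1\rho_2$ is the representation $(\delta^*M)|_F$, on which $Z$ acts trivially. Therefore
$$\rho_2(g)=\rho_1(g)^{-1}\qquad\text{for }g\in Z(\C).$$
In particular $\rho_2(g)$ commutes with $\rho_2(P)$. As $V$ is arbitrary, $Z$ is central.

The action of $P$ on $H^i(F,M_F)$ induced by $\rho_1$ is the representation $(R^ip_{1*}M)|_F$, on which $Z$ also acts trivially. Thus $\rho_2(g)$ induces the identity on $H^i(F,M_F)$. The exact sequence
$$H^{i-1}(F,M_F/V)\to H^i(F,V)\to H^i(F,M_F)$$
gives the second assertion by induction on $i$.
\end{proof}

The first consequence is an analogue of Gottlieb's theorem \cite{Got65} on spaces with non-zero Euler characteristic.

\begin{prop}\label{euler:p}
If $\chi(F)\neq0$, then $Z$ is trivial.
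\end{prop}

\begin{proof}
Suppose that $g\in Z(\C)$ acts non-trivially on some $V\in\bT_F$ of rank $r$. Complete the nilpotent endomorphism $z:=\log g$ of $V_x$ to an $\mathfrak{sl}_2$-triple. The number of Jordan blocks of $z$ on $V^{\otimes m}$ is the sum of the multiplicities of the weights $0$ and $1$. By the central limit theorem it is $o(r^m)$.

By Proposition \ref{diag:p} there is $N$, independent of $m$, such that $z^N$ annihilates $H^*(F,V^{\otimes m})$. The kernel $K_m$ and the cokernel $Q_m$ of $z^N$ on $V^{\otimes m}$ have rank $o(r^m)$. Factoring $z^N$ through its image and using \eqref{bound:e}, we get
$$|\chi(F)|\,r^m\le\dim H^*(F,V^{\otimes m})\le\dim H^*(F,K_m)+\dim H^*(F,Q_m)=o(r^m),$$
a contradiction.
\end{proof}

\section{Linear complexes}\label{linear:s}

\subsection{}\label{linear:n}
Let $\fn=\bigoplus_{i\ge1}\fn_i$ be a finite-dimensional complex Lie algebra with a positive grading, and let $U=\bigoplus_{i\ge0}U_i$ be its enveloping algebra. We fix a non-zero central element $z\in\fn_k$ with $k\ge2$. Put $E:=\fn_1$, and let $B$ be the quotient of the exterior algebra $\bigwedge E^\vee$ by the ideal generated by the image of the cobracket $\fn_2^\vee\to\bigwedge^2E^\vee$.

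Let $(x_i)$ and $(\lambda_i)$ be dual bases of $E$ and $E^\vee$. If $M$ is a $B$-module and $V$ is a $U$-module, both possibly infinite-dimensional and ungraded, the operator
$$d:=\sum_i\lambda_i\otimes x_i$$
on $M\otimes V$ has square zero. We write $H(M,V):=\ker d/\operatorname{im}d$. For abelian $\fn$, the complex $M\otimes U$ has the shape of the derivative complex of Green and Lazarsfeld \cite{GL91}.

\begin{defn}
A $B$-module $M$ is \emph{$z$-torsion} if some power of $z$ annihilates $H(M,U)$.
\end{defn}

This property passes to direct summands. A non-zero module on which $E^\vee$ acts by zero is not $z$-torsion, since $U$ is a domain.

\begin{lem}\label{torsion:l}
Let $M$ be a $B$-module.
\begin{itemize}
\item[1)] If $M$ is $z$-torsion, a single power of $z$ annihilates $H(M,V)$ for all $U$-modules $V$.
\item[2)] Let $\tilde z\in\fn$ be a central element whose component of highest degree is $z$. If there is $N$ such that $\tilde z^N$ annihilates $H(M,U/U_{\ge m})$ for all $m$, then $M$ is $z$-torsion.
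\end{itemize}
\end{lem}

\begin{proof}
If $z^N$ annihilates $H(M,U)$, it annihilates $H(M,V)$ for every projective $V$. A short exact sequence of $U$-modules gives an exact triangle in homology, so $z^{N(r+1)}$ annihilates $H(M,V)$ when $V$ has projective dimension $r$. As $U$ has finite global dimension, this proves 1).

For 2), let $\xi\in M\otimes U_i$ be a cycle and take $m>i+Nk$. Then $\tilde z^N\xi\equiv d\zeta$ modulo $M\otimes U_{\ge m}$ for some $\zeta$. The component of degree $i+Nk$ of this congruence shows that $z^N\xi$ is a boundary.
\end{proof}

There are two ways to make a $z$-torsion module smaller. Both rely on the assumption $k\geq2$.

\begin{lem}\label{reduce:l}
Let $M$ be $z$-torsion and let $\lambda,\mu\in E^\vee$ be non-zero.
\begin{itemize}
\item[1)] If $\ker\lambda=\lambda M$, then $\lambda M$ is $z$-torsion.
\item[2)] If $\ker\lambda\cap\ker\mu\cap(\lambda M+\mu M)=\lambda\mu M$, then $\ker\mu/\mu M$ is $z$-torsion.
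\end{itemize}
\end{lem}

\begin{proof}
We regard $\lambda$ as a character of $\fn$ which vanishes on $\fn_{\ge2}$, and in particular on $z$.

1) Let $U'$ be the enveloping algebra of the kernel of this character, and choose $y\in E$ with $\lambda(y)=1$. Then $U=\bigoplus_{r\geq0}U'y^r$. Put $F_r:=\bigoplus_{j\le r}M\otimes U'y^j$. Since $[y,U']\subseteq U'$, we have
$$d(\zeta y^r)\equiv(\lambda\zeta)y^{r+1}\bmod F_r\qquad\text{for }\zeta\in M\otimes U'.$$
As $\lambda$ kills $\lambda M$, the complex $\lambda M\otimes U$ is a direct sum of copies of its subcomplex $\lambda M\otimes U'$, compatibly with $z$.

Let $z^N$ annihilate $H(M,U)$ and let $\xi\in\lambda M\otimes U'$ be a cycle. Write $z^N\xi=d\zeta$ with $\zeta\in F_r$ and $r\ge0$ minimal. Since $d\zeta\in F_0$, the coefficient of $y^r$ in $\zeta$ is killed by $\lambda$, so it equals $\lambda\zeta'$ with $\zeta'\in M\otimes U'$. If $r\ge1$, then $\zeta-d(\zeta'y^{r-1})\in F_{r-1}$ contradicts minimality. Thus $r=0$ and $\zeta\in\lambda M\otimes U'$.

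2) Put $M':=\ker\mu/\mu M$. The hypothesis is the $dd^c$-lemma for the pair $(\lambda,\mu)$. As usual, it implies that $\lambda$ kills $M'$ and that the $B$-linear maps
$$M\hookleftarrow\ker\mu\twoheadrightarrow M'$$
are quasi-isomorphisms for the differential $\lambda$. Let $V:=U/U_{\ge m}$ and let $V_\lambda$ be its twist by the character $\lambda$. The twist replaces $d$ by $\lambda+d$ and does not change the action of $z$. The filtration of $V$ by the degree is finite, and the differential on the graded pieces is $\lambda$. We obtain $z$-equivariant isomorphisms
$$H(M,V_\lambda)\simeq H(\ker\mu,V_\lambda)\simeq H(M',V_\lambda)=H(M',V).$$
The two parts of Lemma \ref{torsion:l} now give the result.
\end{proof}

\subsection{}\label{green:n}
From now on we fix an antilinear map $J:E^\vee\to E^\vee$ with $J^2=-1$. We need a setting for Hodge decompositions which is more flexible than that of finite-dimensional Hermitian spaces. We call \emph{Green algebra} a unital complex $*$-algebra $\sR$ such that
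\begin{itemize}
\item[(i)] $r^*r+s^*s=0$ implies $r=s=0$;
\item[(ii)] for every self-adjoint $\Delta$ there is a self-adjoint $G$ with $G\Delta=\Delta G$, $G\Delta^2=\Delta$ and $G^2\Delta=G$.
\end{itemize}
A \emph{projection} is a self-adjoint idempotent. In (ii), $p:=1-G\Delta$ is a projection with $\Delta p=Gp=0$. If $r$ commutes with $\Delta$, then $(1-p)rp=Gr\Delta p=0$ and likewise $pr(1-p)=0$. So $r$ commutes with $p$, and also with $G$ because $Gr=Gr\Delta G=rG$. It follows that $e\sR e$ is a Green algebra for every projection $e$.

\begin{prop}\label{green:p}
Let $\sR\ne0$ be a Green algebra and $\alpha:B\to\sR$ a homomorphism of unital algebras. Suppose that there is $\Lambda\in\sR$ such that
\begin{equation}\label{kahler:e}
\alpha(\lambda)^*=[\Lambda,\alpha(J\lambda)],\qquad[\Lambda,\alpha(\lambda)^*]=0\qquad\text{for all }\lambda\in E^\vee.
\end{equation}
Then the left $B$-module $\sR$ is not $z$-torsion.
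\end{prop}

\begin{proof}
Take a counterexample with $\dim\alpha(E^\vee)$ minimal. This dimension is positive, so there is $\lambda$ with $a:=\alpha(\lambda)\ne0$. Put $b:=\alpha(J\lambda)$, so that $a^*=[\Lambda,b]$ and $b^*=-[\Lambda,a]$. Applying $[\Lambda,-]$ to the relations $a^2=b^2=ab+ba=0$ gives
$$ab^*+b^*a=0,\qquad ba^*+a^*b=0,\qquad\Delta:=aa^*+a^*a=bb^*+b^*b.$$
The element $\Delta$ commutes with $a,a^*,b,b^*$. It also commutes with $\Lambda$, since $[\Lambda,\Delta]=-(b^*a^*+a^*b^*)=0$. The elements $G$ and $p$ of Section \ref{green:n} therefore commute with these five elements. From $p\Delta p=0$ and (i) we see that $p$ annihilates $a,a^*,b,b^*$.

The elements $e_a:=Gaa^*$ and $e_b:=Gbb^*$ are commuting projections orthogonal to $p$. For the action by left multiplication on $\sR$, the relations above give
\begin{equation}\label{hodge:e}
a\sR=e_a\sR,\qquad\ker a=(p+e_a)\sR,\qquad ab\sR=e_ae_b\sR,
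\end{equation}
and the same with $a$ and $b$ exchanged.

We claim that there is a projection $e\neq0$, commuting with $\Lambda$ and satisfying $ae=0$, such that the rule $\mu\cdot r:=e\alpha(\mu)r$, for $\mu\in E^\vee$, makes $e\sR$ a $z$-torsion $B$-module.

Suppose that $p\ne0$. By \eqref{hodge:e}, Lemma \ref{reduce:l}.2) applies to the pair $(\lambda,J\lambda)$. Moreover, multiplication by $p$ identifies $\ker b/b\sR$ with $p\sR$. So we can take $e=p$.

Suppose that $p=0$. By \eqref{hodge:e}, the operator $a$ is exact on $\sR$ and $b$ is exact on $a\sR$. Hence $ab\sR$ is non-zero, and it is $z$-torsion by two applications of Lemma \ref{reduce:l}.1). Multiplication by $b$ is a bijection $a\sR/ab\sR\to ab\sR$ which anticommutes with $E^\vee$. As the sign of $d$ does not affect homology, $a\sR/ab\sR$ is $z$-torsion too. This module is identified with $e\sR$ through multiplication by the projection
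$$e:=e_a(1-e_b)=G^2aa^*b^*b.$$
We have $ae=0$ and
$$[\Lambda,aa^*b^*b]=-b^*a^*b^*b+aa^*b^*a^*=0,$$
because $a^*$ and $b^*$ anticommute and have square zero. This proves the claim.

Now $e\sR e$ is a direct summand of the $B$-module $e\sR$, so it is $z$-torsion. Its module structure comes from a homomorphism $\alpha_e:B\to e\sR e$ with $\alpha_e(\mu)=e\alpha(\mu)e$ for $\mu\in E^\vee$. Since $e$ commutes with $\Lambda$, the pair $(\alpha_e,e\Lambda e)$ satisfies \eqref{kahler:e}. Finally $\alpha_e(\lambda)=0$, so $\dim\alpha_e(E^\vee)<\dim\alpha(E^\vee)$. This contradicts minimality.
\end{proof}

The module we need is infinite-dimensional and has no Green operators. We create them by neglecting operators of small rank, a device used for instance by Elek and Szab\'o \cite{ES04} for group algebras.

\begin{thm}\label{linear:t}
Let $A\neq0$ be a $B$-module with a positive definite Hermitian product and an endomorphism $\Lambda$. Suppose that $\Lambda$ and the elements of $E^\vee$ have adjoints on $A$ and satisfy \eqref{kahler:e}. Suppose also that $A$ is the union of an increasing sequence of subspaces $A_m$, of dimension bounded by a polynomial in $m$, such that
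$$E^\vee A_m\subseteq A_{m+1},\qquad\Lambda A_m\subseteq A_m,\qquad\Lambda^*A_m\subseteq A_m.$$
Then $A$ is not $z$-torsion.
\end{thm}

\begin{proof}
By polynomial growth there is a sequence $(m_j)$ such that $d_j:=\dim A_{m_j}$ is positive and $\dim A_{m_j+1}/d_j\to1$. Call a sequence of linear maps \emph{small} if the ranks are $o(d_j)$. For a vector space $M$ put
$$M^\sharp:=\Big(\prod_j\Hom(A_{m_j},M)\Big)\Big/\{\text{small sequences}\}.$$
This is a linear functor on vector spaces. It is therefore exact, and it commutes with tensoring by the finite-dimensional spaces $U_i$. Hence, if $A$ is $z$-torsion, so is $A^\sharp$.

Let $\sR$ be the quotient of the $*$-algebra $\prod_j\End(A_{m_j})$ by the ideal of small sequences. It is non-zero, and it is a Green algebra. Indeed, (i) follows from the inequality $\rk(r)\le\rk(r^*r+s^*s)$ for matrices, and (ii) from the spectral theorem applied to a self-adjoint lift.

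Let $\pi_j$ be the orthogonal projection of $A$ onto $A_{m_j}$, and let $T$ be one of the operators $\lambda,\lambda^*,\Lambda,\Lambda^*$. Both $T$ and $T^*$ send $A_{m_j}$ into $A_{m_j+1}$. Thus the sequences $(1-\pi_j)T\pi_j$ and $\pi_jT(1-\pi_j)=((1-\pi_j)T^*\pi_j)^*$ are small, and the idempotent $(\pi_j)$ commutes with $T$ on $A^\sharp$. The image of this idempotent is $\sR$, on which $T$ acts as left multiplication by $(\pi_jT\pi_j)$.

These elements of $\sR$ consequently satisfy the relations of $B$ and the identities \eqref{kahler:e}, and $\sR$ is a direct summand of the $B$-module $A^\sharp$. By Proposition \ref{green:p} it is not $z$-torsion. So neither is $A$.
\end{proof}

\section{Compact K\"ahler manifolds}

\subsection{}\label{harm:n}
Let $F$ be a compact connected K\"ahler manifold and let $\rho:\Gamma\to R(\C)$ be a Zariski dense representation into a reductive group, not necessarily connected. Let $K\subseteq R(\C)$ be a maximal compact subgroup. By Corlette's theorem \cite{Cor88}, the flat $R$-bundle has a harmonic reduction to a $K$-bundle $Q$. On the associated vector bundles the flat connection decomposes as
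$$D=D'+D'',\qquad D'=\partial+\bar\theta,\qquad D''=\bar\partial+\theta.$$
Here $\partial+\bar\partial$ is induced by a connection on $Q$, and $\theta+\bar\theta$ by a real $1$-form with values in $i\operatorname{Lie}(K)$. By \cite[\S2]{Sim92}, the operators $D$, $D'$ and $D''$ have the same harmonic forms. The harmonic projection commutes with the Lefschetz operator and with its adjoint $\Lambda$, and the $D'D''$-lemma holds.

We apply this to the local system of algebras $\sO$ whose stalk at $y$ is the ring of regular functions on the fibre of the $R$-bundle, or equivalently the ring of $K$-finite functions on $Q_y$. We give it the $L^2$-metric of the Haar measure. By the Peter--Weyl theorem, $\sO$ is an orthogonal direct sum of harmonic bundles of finite rank. Let $\sA$ be the direct sum of their de Rham complexes. It is a commutative differential graded algebra with an action of $R$ by right translations, and $D'$, $D''$ are equivariant derivations.

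We identify $A:=H^*(\sA)$ with the space of harmonic forms, with its $L^2$-product. Zariski density gives $A^0=\C$.

\begin{lem}\label{J:l}
There is a $K$-equivariant antilinear map $J:A^1\to A^1$ with $J^2=-1$ such that the operators of multiplication by $\lambda\in A^1$ on $A$ have adjoints and satisfy \eqref{kahler:e}.
\end{lem}

\begin{proof}
For $u\in\sA$ put $Ju:=C\bar u$, where $C$ is multiplication by $i^{p-q}$ on $(p,q)$-forms and the bar conjugates both the forms and the functions on $Q_y$. Conjugation exchanges $\partial$ with $\bar\partial$, and $\theta$ with $-\bar\theta$. Hence
$$JD'=-iD''J,\qquad JD''=iD'J.$$
By the $D'D''$-lemma, a $1$-form is harmonic if and only if it is killed by $D'$ and $D''$. So $J$ preserves $A^1$, where $J^2=C^2=-1$.

For a complex covector $\lambda$ on a Hermitian vector space, one has the standard identity $(\lambda\wedge)^*=[\Lambda,C\bar\lambda\wedge]$. Also, $\lambda\wedge$ commutes with the Lefschetz operator, so $[\Lambda,(\lambda\wedge)^*]=0$. Applying this at each point of $Q$ and integrating gives \eqref{kahler:e} on $\sA$. Multiplication on $A$ is the wedge product followed by the harmonic projection. This projection is self-adjoint and commutes with $\Lambda$, so the identities hold on $A$.
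\end{proof}

\subsection{}\label{formal:n}
We recall what formality says in this situation; see \cite{GM88}, \cite[\S3]{Sim92} and \cite{Pri07}. The $D'D''$-lemma gives $R$-equivariant quasi-isomorphisms of algebras
\begin{equation}\label{formal:e}
\sA\hookleftarrow\ker D'\twoheadrightarrow A.
\end{equation}
Let $R$ act on a unipotent algebraic group $N$ with Lie algebra $\fn$. The lifts of $\rho$ to $N\rtimes R$, up to conjugation by $N$, correspond to the gauge classes of Maurer--Cartan elements of $(\sA\otimes\fn)^R$. Gauge classes are invariant under filtered quasi-isomorphisms of nilpotent differential graded Lie algebras (\cite[Thm.~2.4]{GM88}, and \cite{DR15} in this generality). Filtering $\fn$ by its lower central series, we get a bijection, functorial in $N$,
$$\{\text{lifts of }\rho\text{ to }N\rtimes R\}/N\ \simeq\ \{\eta\in(A^1\otimes\fn)^R:[\eta,\eta]=0\}/\exp(\fn^R).$$
Let $V$ be a finite-dimensional representation of $N\rtimes R$, seen as a local system through the lift attached to $\eta$. Twist \eqref{formal:e} by a Maurer--Cartan element of $(\ker D'\otimes\fn)^R$ lifting $\eta$, and filter $V$ by the submodules $\fn^jV$. This gives an isomorphism, functorial in $V$,
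\begin{equation}\label{coh:e}
H^*(F,V)\simeq H^*\big((A\otimes V)^R,\eta\big).
\end{equation}

\begin{thm}\label{centre:t}
Let $F$ be a compact connected K\"ahler manifold, let $\mathbf C\subseteq\LS_\C(F)$ be saturated, and put $P:=\pi_1(\mathbf C,x)$. Let $g\in P(\C)$ be a central element such that
\begin{itemize}
\item[1)] $g$ acts trivially on the semi-simple objects of $\mathbf C$;
\item[2)] $g$ is in the kernel of every homomorphism $P\to\mathbb G_a$;
\item[3)] a fixed power of $g-1$ annihilates $H^*(F,V)$ for all $V\in\mathbf C$.
\end{itemize}
Then $g=1$.
\end{thm}

\begin{proof}
Suppose that $g$ has non-trivial image in an algebraic quotient of $P$. Choose a Levi decomposition $N'\rtimes R$ of this quotient, and let $\eta'\in(A^1\otimes\fn')^R$ correspond to the homomorphism $\Gamma\to N'\rtimes R$.

We first replace $N'$ by a graded group. Choose a finite-dimensional subspace $E^\vee\subseteq A^1$, stable under $R$ and $J$, with $\eta'\in E^\vee\otimes\fn'$. This is possible because $J$ commutes with $K$, which is Zariski dense in $R$. We view $\eta'$ as an equivariant map $\phi:E\to\fn'$. Grade the Lie algebra $E\times t\fn'[t]$ by putting $t$ and the abelian factor $E$ in degree one, and let $\fn$ be the subalgebra generated by the elements $(v,t\phi(v))$ with $v\in E$. It is finite-dimensional since $\fn'$ is nilpotent, and it is generated by $\fn_1\simeq E$.

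The tautological element $\eta\in E^\vee\otimes\fn_1$ satisfies $[\eta,\eta]=t^2[\eta',\eta']=0$. It defines a lift $\Gamma\to N\rtimes R$ with $N:=\exp\fn$. This lift extends to $P$, because $\mathbf C$ is stable under extensions. Setting $t=1$ gives a map $\fn\to\fn'$ which sends $\eta$ to $\eta'$. So, up to conjugation, $P\to N'\rtimes R$ factors through $N\rtimes R$.

The map $P\to N\rtimes R$ is surjective. Otherwise the intersection of its image with $N$ would project onto a proper $R$-submodule $E'$ of $N^{\rm ab}=E$. The image of $P$ in $(E/E')\rtimes R$ would then be a Levi subgroup, hence conjugate to $R$, and $\eta$ would vanish in $A^1\otimes E/E'$. This is impossible as $E^\vee$ injects into $A^1$.

By 1), the image of $g$ is therefore $\exp\tilde z$, with $\tilde z\in\fn$ non-zero, central and $R$-invariant. Its component of degree one lies in $E^R$. Since $E^R$ is a quotient group of $N\rtimes R$, this component vanishes by 2). So the component $z$ of $\tilde z$ of highest degree is central of degree $k\ge2$. We are in the situation of Section \ref{linear:n}, and the equation $[\eta,\eta]=0$ says that $A$ is a $B$-module.

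Apply 3) and \eqref{coh:e} to $V=(U/U_{\ge m})\otimes W$, where $W$ runs over the irreducible representations of $R$. The groups obtained are the multiplicity spaces of the $R$-module $H(A,U/U_{\ge m})$. Hence a power of $\tilde z$, independent of $m$, annihilates this module. By Lemma \ref{torsion:l}.2), $A$ is $z$-torsion.

Now choose a finite-dimensional subspace $O_1\subseteq\C[R]$ which is stable under left and right translations, contains $1$ and generates the algebra. Let $\sO_m\subseteq\sO$ be the direct summand defined by the span of the products of $m$ elements of $O_1$, and put $A_m:=H^*(F,\sO_m)$. Enlarging $O_1$, we may assume that $E^\vee\subseteq A_1$, so that $E^\vee A_m\subseteq A_{m+1}$. The spaces $A_m$ are stable under $\Lambda$ and $\Lambda^*$. The rank of $\sO_m$ is bounded by a polynomial in $m$, and so is $\dim A_m$ by \eqref{bound:e}. By Lemma \ref{J:l} and Theorem \ref{linear:t}, $A$ is not $z$-torsion. This is a contradiction.
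\end{proof}

\begin{thm}\label{fibr:t}
Let $f:X\to S$ be a fibration whose fibre $F$ is a compact K\"ahler manifold, and suppose that the K\"ahler class comes from $H^2(X,\mathbb R)$. Let $\bT\subseteq\LS_\C(X)$ be saturated and $f$-stable. Then every object of $\bT_F$ embeds into the restriction of an object of $\bT$.
\end{thm}

\begin{proof}
We show that each $g\in Z(\C)$ is trivial. By Section \ref{Z:n} and Proposition \ref{diag:p}, $g$ is central and satisfies conditions 1) and 3) of Theorem \ref{centre:t}.

By the hard Lefschetz theorem and Deligne's criterion \cite{Del68}, we have $Rf_*\C\simeq\bigoplus_iR^if_*\C[-i]$. Put $H:=(R^1f_*\C)^\vee$. The canonical section of $H\otimes R^1f_*\C$ then lifts to a class in $H^1(X,f^*H)$, which defines an extension
$$0\to f^*H\to W\to\C\to0$$
in $\bT$. The monodromy of $W|_F$ is the canonical map $\Gamma\to H_1(F,\C)$. As $g$ acts trivially on $W|_F$, it satisfies condition 2).
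\end{proof}

Theorem \ref{i-fibr:t} is the case $\bT=\LS_\C(X)$.

\begin{cor}\label{unip:c}
Let $f$ be as in Theorem \ref{fibr:t}, and let $\mathbf N_f$ be the category of complex local systems on $X$ which are unipotent on $F$. If $\Gamma^{\rm un}$ is the complex unipotent completion of $\Gamma$, there is an exact sequence
$$1\to\Gamma^{\rm un}\to\pi_1(\mathbf N_f,x)\to\pi_1(\LS_\C(S),f(x))\to1.$$
\end{cor}

\begin{proof}
The category $\mathbf N_f$ is saturated and $f$-stable, so the first map is a closed immersion by Theorem \ref{fibr:t}. Its image is normal, being the closure of the image of $\Gamma$. The objects on which this image acts trivially are the pull-backs from $S$.
\end{proof}

\section{Variations of mixed Hodge structure}

\subsection{}\label{vmhs:n}
For a smooth connected variety $X$, let $\LS(X)^{\rm hdg}$ be the saturated category of local systems whose constituents occur in pure objects of $\bM(X)$. We use the following known results.
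\begin{itemize}
\item[(H1)] If $\sM\in\bM(X)$ is pure, then $\Psi(\sM)$ is semi-simple and its isotypic components are subvariations (\cite[\S4.2]{Del71}, \cite[\S1]{Del87}).
\item[(H2)] Up to shift, $\bM(X)$ is the category of mixed Hodge modules whose underlying perverse sheaf is a local system \cite{Sai90}. In particular, a higher direct image or an intermediate extension of an admissible variation is again one whenever its underlying sheaf is a local system.
\item[(H3)] Every object of $\LS(X)^{\rm hdg}$ embeds into $\Psi(\sM)$ for some $\sM\in\bM(X)$ \cite[Thm.~4.4]{DE22}.
\end{itemize}
Let $f:X\to S$ be good, with $X=\bar X\setminus D$. The pair $(\bar X,D)$ is topologically locally trivial over $S$, so $f$ is a fibration. A local system on a fibre $F=X_s$ has \emph{finite local monodromies at infinity} if the meridians of the components of $D_s$ act on it with finite order.

\begin{thm}\label{main:t}
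Let $f$ be good and let $V\in\LS(F)$. Under any of the assumptions a), b), c) of Theorem \ref{i-main:t}, the properties 1), 2), 3) stated there are equivalent.
\end{thm}

\begin{proof}
The implication 3)$\Rightarrow$1) is trivial, and 1)$\Rightarrow$2) follows from the weight filtration. We assume 2) and prove 3).

\medskip

Suppose first that $f$ is projective, or that b) or c) holds. Let $\bT\subseteq\LS_\C(X)$ be the saturated category generated by the complexifications of the objects of $\LS(X)^{\rm hdg}$. By (H1), its irreducible objects are direct summands of local systems $\Psi(\sM)_\C$. By (H2) and d\'evissage, $\bT$ is $f$-stable. It is also stable under $f^*\sigma^*$ for every algebraic section $\sigma$.

We have $V_\C\in\bT_F$. We apply Theorem \ref{fibr:t} with the class of a relatively ample line bundle, or Proposition \ref{euler:p}, or Proposition \ref{section:p}, according to the case. It follows that $V_\C$ embeds into $W|_F$ for some $W\in\bT$. By Lemma \ref{scalars:l} and (H3) we may take $W=\Psi(\sM)_\C$. Since $\Hom$ commutes with extension of scalars, a basis of $\Hom(V,\Psi(\sM)|_F)$ defines an embedding $V\hookrightarrow\Psi(\sM^{\oplus r})|_F$.

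\medskip

Suppose now that $V$ has finite local monodromies at infinity. We reduce to the projective case. By (H1) we can choose, for each constituent $L$ of $V$, a pure variation on $X$ whose local system is isotypic and contains $L$ after restriction to $F$. Let $W$ be the direct sum of these local systems. By Clifford's theorem, $W|_F$ is a sum of $\pi_1(X,x)$-conjugates of constituents of $V$. As $\pi_1(X,x)$ permutes the conjugacy classes of meridians in $\Gamma$, the meridians of $D$ act on $W$ with finite order. By Selberg's lemma there is a connected finite \'etale cover $q:X'\to X$ such that the monodromy group of $q^*W$ is torsion-free.

Let $Y_0$ be the normalisation of $\bar X$ in $X'$. By Abhyankar's lemma, $Y_0$ admits \'etale locally a smooth $S$-morphism to a product $T\times S$, with $T$ a toric variety. Let $Y\to Y_0$ be a projective resolution which is functorial for smooth morphisms \cite[Thm.~3.36]{Kol07}. Then $Y$ contains $X'$ and is smooth and projective over $S$. In the Stein factorisation $Y\to S'\to S$ the second map is finite \'etale. A connected component $F'$ of $q^{-1}(F)$ is a dense open subset of a fibre $\bar F'$ of $Y\to S'$.

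A meridian of $Y\setminus X'$, or of $\bar F'\setminus F'$, maps to a conjugate of a product of commuting meridians of $D$, respectively of $D_s$. So it acts with finite order on $q^*W$, respectively on $V|_{F'}$. On $q^*W$ this action is trivial by the choice of $q$. On $V|_{F'}$ it is then unipotent, because the constituents of $V$ occur in $W|_F$, and hence trivial too. Thus $q^*W$ extends to a local system on $Y$, which underlies a sum of pure variations by (H2), and $V|_{F'}$ extends to a local system $\bar V$ on $\bar F'$.

The local system $\bar V$ satisfies 2) for $Y\to S'$. By the projective case it embeds into $\Psi(\sM')|_{\bar F'}$ for some $\sM'\in\bM(Y)$. Since $V$ embeds into $(q|_{F'})_*(V|_{F'})$, it embeds into the restriction to $F$ of the variation $q_*(\sM'|_{X'})$.
\end{proof}

\begin{cor}\label{seq:c}
Let $f$ be good. If $f$ is projective, or $\chi(F)\ne0$, or $f$ has an algebraic section, there is an exact sequence
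$$1\to\pi_1(\LS(F)^X,x)\to\pi_1(\bM(X),x)\to\pi_1(\bM(S),f(x))\to1.$$
\end{cor}

\begin{proof}
By Theorem \ref{main:t}, every object of $\LS(F)^X$ embeds into one coming from $\bM(X)$. So the first map is a closed immersion, and the corresponding functor is observable in the sense of \cite[App.~A]{DE22}. The functor $f^*$ is fully faithful because the fibres are connected, and it preserves direct sums of pure objects. Hence the second map is faithfully flat by \cite[Lem.~A.4, Prop.~A.6]{DE22}. For $\sM\in\bM(X)$, the largest trivial subobject of $\Psi(\sM)|_F$ is the restriction of the subvariation $f^*f_*\sM\subseteq\sM$. Exactness in the middle follows from \cite[Prop.~A.13]{DE22}.
\end{proof}

\begin{rmk}\label{sharp:r}
Theorem \ref{main:t} does not hold for all good morphisms. The projection $\mathbb A^2\setminus\{0\}\to\mathbb P^1$ is good, with fibre $\mathbb G_m$ and simply connected total space. A non-trivial unipotent local system on the fibre satisfies 2) but not 1). Likewise, Theorem \ref{fibr:t} fails without the hypothesis on the K\"ahler class. For the elliptic fibration of the standard Hopf surface over $\mathbb P^1$, the map $\pi_1(F)\to\pi_1(X)$ is a surjection $\mathbb Z^2\to\mathbb Z$, so a faithful unipotent representation of $\pi_1(F)$ does not come from $X$.
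\end{rmk}

\begin{rmk}\label{xu:r}
Let $f$ be smooth and projective. By Theorem \ref{main:t}, the map $\pi_1(\LS(F)^{\rm hdg},x)\to\pi_1(\bM(X),x)$ is a closed immersion if and only if the induced map of pro-reductive quotients is one. Indeed, the latter condition says that all objects of $\LS(F)^{\rm hdg}$ satisfy 2).

The same holds if all local systems are required to have a lattice, as in \cite{Xu25}. That class is saturated and stable under direct and inverse images along $f$, so our proof and the proof of (H3) remain inside it. Thus the loci $NG(X/S)$ and $NG(X/S)^{\rm red}$ of \cite{Xu25}, where these two maps fail to be closed immersions, coincide. Xu conjectures that the first is a countable union of closed analytic subsets of $S$. He proves this for the second when the \'etale fundamental group of $F$ injects into that of $X$. His conjecture therefore holds under the same hypothesis.
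\end{rmk}

\end{document}
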